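# Integral tests for the peaks and valleys of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Ghosal proved a law of the iterated logarithm for the KPZ equation with narrow wedge initial data. We determine exactly which nondecreasing barriers the rescaled height crosses at arbitrarily large times. The answer is an integral test of Kolmogorov–Erdős type. We prove it for peaks and for valleys, and for both wedge-like and flat-like initial data. We deduce second-order laws of the iterated logarithm, the macroscopic dimensions of the near-critical level sets, and the conjectured iterated-logarithm orders for general deterministic initial data of subdiffusive growth.

## 1. Introduction

Let $Z(r,x;t,y)$, $r<t$, be the solution of $\partial_tZ=\frac12\partial_y^2Z+\xi Z$ started from $\delta_x$ at time $r$, where $\xi$ is space-time white noise. Put $H(r,x;t,y)=\log Z(r,x;t,y)+(t-r)/24$. For a deterministic positive measure $\mu$ on $\mathbb R$, define
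$$h^\mu(t,y)=\log\int e^{H(0,x;t,y)}\mu(dx),\qquad h^\mu(t)=h^\mu(t,0),\qquad X^\mu(t)=\frac{h^\mu(t)}{\sigma_t},\quad \sigma_t=(t/2)^{1/3}.$$
Thus $h^\mu$ is the centred Cole–Hopf solution of the KPZ equation. The narrow wedge is $\mu=\delta_0$, and flat data is $\mu=\mathrm{Leb}$. We often drop the superscript $\mu$. Write $L_2=\log\log t$ and $L_3=\log L_2$.

### Previous results

Das and Ghosal [DG, Theorem 1.1], whose $\mathfrak h_t$ is $2^{-1/3}X^{\delta_0}(t)$, proved for the narrow wedge that almost surely
$$\limsup_{t\to\infty}\frac{X(t)}{L_2^{2/3}}=(3/4)^{2/3},\qquad \liminf_{t\to\infty}\frac{X(t)}{L_2^{1/3}}=-12^{1/3}.\tag{1}$$
They also showed that the macroscopic Hausdorff dimension of $\{t:X(t)\ge\gamma L_2^{2/3}\}$ jumps from $1$ to $0$ at $\gamma=(3/4)^{2/3}$. They conjectured that the orders $L_2^{2/3}$ and $L_2^{1/3}$ persist for other initial data.

For the KPZ fixed point, Das, Ghosal and Lin [DGL] proved the limsup law for a broad class of initial data and left the liminf open. For exponential last passage percolation, laws of the iterated logarithm were studied in [Le, BGHK, BBBK]. All these results concern the leading order. We know of no integral test for a model in the KPZ class, and of no long-time law like (1) for the flat KPZ equation.

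### New results

Put $\mu_x=\mu([x,x+1])$. Call a nonzero measure $\mu$

- *admissible* if $\log\mu_x\le C(1+|x|^\theta)$ for some $\theta\in(0,1/2)$;
- *flat-like* if $|\log\mu_x|\le C(1+|x|^\theta)$ for some $\theta\in(0,1/2)$;
- *wedge-like* if $\log\mu_x\le C-|x|^\theta$ for some $\theta>1/2$.

The sign $+$ refers to peaks and the sign $-$ to valleys. Define $\Phi$, $k$ and $a_*$ by the following table.

| data, sign | $\Phi(s)$ | $k(s)$ | $a_*$ |
|---|---|---|---|
| wedge-like, $+$ | $\frac43s^{3/2}$ | $e^{-\Phi(s)}$ | $1$ |
| wedge-like, $-$ | $\frac1{12}s^3$ | $s^{47/8}e^{-\Phi(s)}$ | $71/24$ |
| flat-like, $+$ | $\frac43s^{3/2}$ | $s^{3/4}e^{-\Phi(s)}$ | $3/2$ |
| flat-like, $-$ | $\frac16s^3+\frac{\sqrt2}3s^{3/2}$ | $s^{95/16}e^{-\Phi(s)}$ | $143/48$ |

For a nondecreasing function $\varphi:[e^e,\infty)\to[1,\infty)$, let
$$\Lambda_\pm(\varphi)=\{t\ge e^e:\ \pm X(t)\ge\varphi(t)\}.$$

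**Theorem 1 (integral tests).** *Let $\mu$ be wedge-like or flat-like. If*
$$\int^\infty k(\varphi(t))\,\frac{dt}t<\infty,$$
*then $\Lambda_\pm(\varphi)$ is almost surely bounded. Otherwise it is almost surely unbounded.*

We prove a finer statement. For $\rho\ge0$, let $\nu_{n,\rho}(A)$ be the infimum of $\sum_i(|Q_i|/e^n)^\rho$ over finite, possibly empty, covers of $A\cap[e^n,e^{n+1})$ by intervals $Q_i$ of length at least $1$. The Barlow–Taylor dimension of $A\subset[1,\infty)$ is
$$\operatorname{Dim}A=\inf\Big\{\rho>0:\sum_n\nu_{n,\rho}(A)<\infty\Big\}\le 1 .$$
Set $\lambda(s)=s^{1/2}$ for peaks and $\lambda(s)=s^2$ for valleys.

**Theorem 2.** *Let $\mu$ be wedge-like or flat-like, and let $\rho\in[0,1]$. Then $\sum_n\nu_{n,\rho}(\Lambda_\pm(\varphi))$ is almost surely finite if*
$$J_\rho(\varphi):=\int^\infty\lambda(\varphi(t))^{-3\rho}\,k(\varphi(t))\,\frac{dt}t<\infty,$$
*and almost surely infinite otherwise.*

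Theorem 1 is the case $\rho=0$, because $\nu_{n,0}(A)$ is the indicator that $A$ meets $[e^n,e^{n+1})$.

**Corollary 3.** *Let $\mu$ be wedge-like or flat-like. Almost surely,*
$$\limsup_{t\to\infty}\frac{\Phi(\max\{\pm X(t),0\})-L_2}{L_3}=a_*.$$
*If $\Phi(\varphi_a)=L_2+aL_3$ for large $t$, then almost surely*
$$\operatorname{Dim}\Lambda_\pm(\varphi_a)=\min\{1,\ (a_*-a)^+/d\},$$
*where $d=1$ for peaks and $d=2$ for valleys.*

So the jump in dimension found in [DG] becomes a continuous transition at the next order.

**Corollary 4.** *For every admissible $\mu$, almost surely*
$$\limsup_{t\to\infty}\frac{X(t)}{L_2^{2/3}}=(3/4)^{2/3},\qquad -12^{1/3}\le\liminf_{t\to\infty}\frac{X(t)}{L_2^{1/3}}\le-6^{1/3}.$$
*The liminf equals $-12^{1/3}$ for wedge-like data and $-6^{1/3}$ for flat-like data.*

This proves the conjecture of [DG] for all admissible data. Brownian initial data is not admissible and is not treated here.

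### Method

The main task is to show, up to constant factors, that an excursion to level $\pm s$ near time $T$ lasts for time $T\lambda(s)^{-3}$. We use no two-time formula. For valleys, we replace a final stretch of typical noise by a shorter stretch of unfavourable noise. This deepens the valley at a cost which is small compared with what the one-point tail demands (Lemma 11). Hence a deep valley rarely ends with typical noise, and decorrelation follows.

For flat data we also need a rate of convergence to the GOE Tracy–Widom law. Convergence itself is due to [QS, Vi]. We obtain a rate in Section 4 by taking the continuum limit of an identity of Bisi, O'Connell and Zygouras.

Restarting the equation to create independence is an idea from [DG, DGL]. The second-moment approach to integral tests is classical; see [Er] for the random walk test.

## 2. Results used

The constants $c,C>0$ may depend on $\mu$ and may change from line to line. Let $\mathcal F_{r,t}$ be generated by the noise during $[r,t]$. Put
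$$\hat H_u(x,y)=H(0,x;u,y)+\frac{(x-y)^2}{2u}.$$

**(I1) The Green's function** [AJRS, §§2–3]. The field $Z$ has a positive continuous version with $Z(r,x;t,y)=\int Z(r,x;r',z)Z(r',z;t,y)\,dz$ for all $r<r'<t$. The function $Z(r,\cdot\,;t,\cdot)$ is $\mathcal F_{r,t}$-measurable. The ratio $\bar Z$ of $Z$ to the heat kernel is invariant in law under translations, reflections, time reversal and shears. In particular, $\hat H_u$ is stationary in each variable. For each $q\ge1$ there is $C_q$ such that, for all $K\ge1$,
$$\mathbb E\sup_{0\le r<t\le1,\ |x|,|y|\le K}\bar Z(r,x;t,y)^{\pm q}\le C_qK^{C_q}.$$

**(I2) Uniform tails** ([CG1, CG2]; see [CGH, Propositions 2.11–2.12]). For $u\ge1$ and $K\ge0$,
$$\mathbb P(|H(0,0;u,0)|>Ku^{1/3})\le Ce^{-cK^{3/2}}.$$

**(I3) Increments** [W2, §2, applied to the KPZ line ensemble]. If $\mathcal N$ is standard normal and $q\ge1$, then
$$\mathbb E|\hat H_u(0,y)-\hat H_u(0,y')|^q\le\mathbb E|\mathcal N|^q\,|y-y'|^{q/2}.$$

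**(I4) Positive association** (see [GH]). Decreasing events of the process $x\mapsto H(0,x;u,0)$ are positively correlated. We use this only for events of the form $\{H(0,\cdot\,;u,0)\le f\text{ on }I\}$ with $I$ closed. Unbounded $I$ are covered by taking limits.

**(I5) Laplace transforms.** Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the GUE or GOE Airy point process. Let $Z^{\rm half}$ solve the stochastic heat equation on $[0,\infty)$, with initial data $\delta_0$ and boundary condition $\partial_xZ^{\rm half}=-\frac12Z^{\rm half}$ at $0$. For $\zeta>0$,
$$\mathbb E\exp\big(-\zeta e^{H(0,0;t,0)}\big)=\mathbb E_{\rm GUE}\prod_j(1+\zeta e^{\sigma_t\mathfrak a_j})^{-1},$$
$$\mathbb E\exp\big(-\zeta e^{t/24}Z^{\rm half}(t,0)\big)=\mathbb E_{\rm GOE}\prod_j(1+4\zeta e^{\sigma_t\mathfrak a_j})^{-1/2}.$$
The first formula is from [BG]. The second is [BBCW, Corollary 7.7] combined with [Pa]. In both cases $\mathbb E\sum_je^{\mathfrak a_j}<\infty$, since the intensities grow polynomially at $-\infty$ and decay superexponentially at $+\infty$.

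**(I6) Tracy–Widom tails** [TW, BBD]. The distribution functions $F_2$ (GUE) and $F_1$ (GOE) of $\mathfrak a_1$ have bounded densities. For $s\ge1$,
$$1-F_2(s)\asymp s^{-3/2}e^{-\frac43s^{3/2}},\qquad F_2(-s)\asymp s^{-1/8}e^{-s^3/12},$$
$$1-F_1(s)\asymp s^{-3/4}e^{-\frac23s^{3/2}},\qquad F_1(-s)\asymp s^{-1/16}e^{-s^3/24-s^{3/2}/(3\sqrt2)}.$$

Three results on discrete polymers are stated in Section 4, where they are used.

Let $F=F_2$ in the wedge case and $F(s)=F_1(2^{2/3}s)$ in the flat case. Put $p(s)=1-F(s)$ for peaks and $p(s)=F(-s)$ for valleys. By (I6),
$$k(s)\asymp\lambda(s)^3p(s).$$
Moreover, $p\asymp e^{-\Psi}$ on $[1,\infty)$ for a function $\Psi$ with $\Psi'\asymp\lambda$. Hence, for $s\ge1$ and $z\ge0$,
$$p\big(s-z/\lambda(s)\big)\le Ce^{Cz}p(s),\qquad p\big(s+z/\lambda(s)\big)\le Ce^{-cz}p(s).\tag{2}$$
For bounded $z$, both left-hand sides are comparable to $p(s)$.

## 3. Regularity

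By (I1) and (I3), the increments of $\hat H_u$ are sub-Gaussian for the metric $|z-z'|^{1/2}$ on $\mathbb R^2$. Dudley's chaining bound gives, for every square $Q$ of side $R$,
$$\mathbb P\big(\operatorname{osc}_Q\hat H_u>K\sqrt R\big)\le Ce^{-cK^2}.\tag{3}$$
Let $u\ge1$. Apply (I2) and (3) to each square of a grid of mesh $u^{2/3}$, and take a union bound. With probability at least $1-Ce^{-cK^{3/2}}$,
$$|\hat H_u(x,y)|\le u^{1/3}\Big(K+\log\big(2+(|x|+|y|)u^{-2/3}\big)\Big)\quad\text{for all }x,y.\tag{4}$$
In particular, with probability at least $1-Ce^{-cK^{3/2}}$,
$$-Ku^{1/3}-\frac{x^2}u\le H(0,x;u,0)\le Ku^{1/3}-\frac{x^2}{4u}\quad\text{for all }x.\tag{5}$$

Let $T$ be large and put $\ell=\log T$. We say that an event holds *with overwhelming probability* (w.o.p.) if its failure probability is $O(T^{-A})$ for every $A$, uniformly in the deterministic times involved. An intersection of polynomially many such events again holds w.o.p.

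Fix $u\in[1,4T]$. Use (4), and use (3) on squares of bounded side and on dyadic squares centred at the origin. This shows that w.o.p., for all $x,y$,
$$\begin{aligned}|\hat H_u(x,y)|&\le Cu^{1/3}\log(T+|x|+|y|),\\ \operatorname{osc}_{[x-1,x+1]\times[y-1,y+1]}\hat H_u&\le C\log(T+|x|+|y|),\\ |\hat H_u(x,0)-\hat H_u(0,0)|&\le C(1+|x|)^{1/2}\log(T+|x|).\end{aligned}\tag{6}$$
All these bounds also hold after a deterministic time shift.

**Lemma 5.** *Let $\mu$ be admissible, $t\in[T/2,4T]$ and $1\le t'-t\le T$. The following hold w.o.p.*

(i) *$h(t,y)\le CT^{1/3}\log(T+|y|)+C|y|^{1/2}$ for all $y$, and $h(t)\ge-CT^{1/3}\ell$.*

(ii) *$|h(t,y)-h(t,y')|\le C\ell$ whenever $|y|,|y'|\le T^{4/5}$ and $|y-y'|\le1$.*

(iii) *$\sup_{0\le u\le1}|h(t+u)-h(t)|\le C\ell^2$.*

(iv) *$h(t',y)\ge h(t,x)+H(t,x;t',y)-C\ell$ whenever $|x|\le T^{3/4}$ and $|x-y|\le t'-t$.*

(v) *$h(t)=\max\{H(0,j;t,0)+\log\mu_j:\ j\in\mathbb Z,\ |j|\le2T^{2/3}\ell\}+O(\ell)$.*

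*Proof.* Work on the event (6) with $u=t$.

(i) Split the integral defining $h(t,y)$ into unit intervals. With $w=|x-y|$, use
$$|x|^{1/2}\le|y|^{1/2}+w^{1/2},\qquad \log(T+|x|+|y|)\le\log(T+2|y|)+w/T.$$
Since $Cw^{1/2}+CwT^{-2/3}\le w^2/(4t)+C'T^{1/3}$, the upper bound follows by summing a Gaussian. Keeping only one fixed unit interval of positive $\mu$-mass gives
$$h(t,y)\ge-Cy^2/T-CT^{1/3}\log(T+|y|).$$

(ii) For $|y|\le T^{4/5}$, the last bound gives $h(t,y)\ge-CT^{3/5}$. The region $|x|>T^{9/10}$ contributes at most $\exp(-cT^{4/5})$ to the integral, which is negligible. On the remaining region, moving $y$ by at most $1$ changes $H(0,x;t,y)$ by at most $C\ell$.

(iii) By (i) and (ii), $h(t,y)-h(t)\le C(1+|y|)\ell$ for all $y$, and $h(t,y)-h(t)\ge-C\ell$ for $|y|\le1$. By (I1) and Markov's inequality, w.o.p.
$$|\log\bar Z(t,y;t+u,0)|\le\ell+|y|+1\quad\text{for all }y\text{ and all }u\in(0,1].$$
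Insert these bounds into
$$e^{h(t+u)-h(t)}=e^{u/24}\int e^{h(t,y)-h(t)}\,\bar Z(t,y;t+u,0)\,\frac{e^{-y^2/2u}}{\sqrt{2\pi u}}\,dy.$$
The right side lies between $e^{-C\ell}$ and $e^{C\ell^2}$.

(iv) Restrict the integral in the composition law to $[x,x+1]$. Then use (ii), and (6) on the time interval $[t,t']$. The parabolic term varies by at most $3/2$ on $[x,x+1]$.

(v) The region $|x|>T^{2/3}\ell$ contributes at most $\exp(-cT^{1/3}\ell^2)$ to $e^{h(t)}$, which is negligible by (i). On each remaining unit interval, $H(0,\cdot\,;t,0)$ oscillates by at most $C\ell$. There are at most $T$ such intervals. ∎

**Lemma 6.** *Let $\mu$ be admissible. There is $c>0$ such that, almost surely, for all large $t$,*
$$X^{\delta_0}(t)-t^{-c}\le X^\mu(t)\le X^{\rm Leb}(t)+t^{-c}.$$
*Moreover, for all large $t$, $|X^\mu(t)-X^{\delta_0}(t)|\le t^{-c}$ if $\mu$ is wedge-like, and $|X^\mu(t)-X^{\rm Leb}(t)|\le t^{-c}$ if $\mu$ is flat-like.*

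*Proof.* Use Lemma 5(v) with $t=T$. Taking one fixed $j$ with $\mu_j>0$ gives $h^\mu(t)\ge h^{\delta_0}(t)-C\ell$.

For $\theta<1/2$ we have $(T^{2/3}\ell)^\theta\le T^{1/3-c}$. This gives both comparisons with $h^{\rm Leb}$.

If $\mu$ is wedge-like, the last line of (6) gives
$$h^\mu(t)-h^{\delta_0}(t)\le C\ell+\sup_j\big(C(1+|j|)^{1/2}\ell-|j|^\theta\big)\le\ell^C.$$
Apply Borel–Cantelli along integer $T$, use Lemma 5(iii) between integers, and decrease $c$. ∎

## 4. A rate of convergence for the one-point law

**Proposition 7.** *For each $t>0$, the variable $\int Z(0,0;t,x)^2\,dx$ has the law of $\frac12Z^{\rm half}(2t,0)$.*

*Proof.* We use the following identity [BOZ, §6], whose zero-temperature ancestor is in [BR]. Let $G_\alpha$ denote a Gamma$(\alpha,1)$ variable. Take a symmetric $n\times n$ array whose entries on and above the diagonal are independent. Give them the law of $1/G_{2\alpha}$ off the diagonal and of $1/(2G_\alpha)$ on it. Then the directed polymer partition functions from $(1,1)$ to $(n,n)$ and from $(n,1)$ to $(1,n)$ have the same law.

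Let $\varepsilon\to0$ with $\varepsilon^{-2}\in\mathbb N$. Take $\alpha=1/\varepsilon$ and $N=n-1=\lfloor t\varepsilon^{-2}\rfloor$, and multiply every weight by $2\alpha-1$. The off-diagonal weights $\omega$ then have mean $1$ and variance
$$\beta^2=\frac1{2\alpha-2}=\frac\varepsilon2+O(\varepsilon^2).$$
The diagonal weights $\omega^\circ$ have mean $1+\beta^2$, and their variance tends to $0$.

Let $S$ be simple random walk from $0$, with expectation $\mathrm E_S$ and transition probabilities $\pi_j(x)$. Put
$$z_N(x)=\mathrm E_S\Big[\prod_{j=0}^{N-1}\omega(j,S_j);\ S_N=x\Big],$$
where all weights are independent and of the off-diagonal type. After division by $4^N$, the identity reads
$$\sum_x\omega_x^\circ\,z_N(x)^2\ \overset{d}{=}\ \mathrm E_S\Big[\prod_{j=0}^{2N}\tilde\omega(j,|S_j|);\ S_{2N}=0\Big].\tag{7}$$
Here the $\omega_x^\circ$ are independent of $z_N$. The independent weights $\tilde\omega(j,x)$ are of the diagonal type if $x=0$ and of the off-diagonal type otherwise.

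*The right side.* We use Wu's theorem on the half-space log-gamma polymer [W1, §§2 and 7]. With bulk variance $\varepsilon/2+O(\varepsilon^2)$ and boundary mean $1-A\varepsilon+O(\varepsilon^2)$, the partition function of the reflected walk at interior sites, divided by $2\varepsilon$, converges under diffusive scaling to the half-line solution with Robin parameter $A$ and data $\delta_0$. Here $A=-1/2$. The last step, from $1$ to $0$, has probability $1/2$, and the last weight tends to $1$. So $(2\varepsilon)^{-1}$ times the right side of (7) converges in law to $\frac12Z^{\rm half}(2t,0)$.

*The left side.* Let $\hat z_N$ be the step function equal to $z_N(x)/(2\varepsilon)$ on $[\varepsilon x,\varepsilon(x+2))$, for $x\equiv N \pmod 2$. By the intermediate disorder theorem, $\hat z_N$ converges to $Z(0,0;t,\cdot)$ in finite-dimensional distributions, and its second moments converge pointwise. See [AKQ, §§4–5] and [CSZ], which allow the law of the weights to depend on $N$.

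Expand the second moment and use $\pi_j(x)^2\le j^{-1/2}\pi_j(x)$. This gives
$$\mathbb Ez_N(x)^2\le(1+\beta^2)\,\pi_N(x)\sum_{m\ge0}\beta^{2m}\sum_{0=j_0<\dots<j_{m+1}=N}\ \prod_{i=0}^{m}(j_{i+1}-j_i)^{-1/2}\le C_tN^{-1/2}\pi_N(x).$$
The last step holds because the inner sum is at most $C^{m+1}N^{(m-1)/2}/\Gamma(\frac{m+1}2)$ and $\beta^2\sqrt N$ is bounded. Thus $\mathbb E\hat z_N(x)^2\le C_te^{-c_tx^2}$.

For each $M$, all moments of the bounded variable $\int_{-M}^M(\hat z_N^2\wedge M)\,dx$ converge to those of the corresponding integral of $Z$. By dominated convergence, the mean of the remainder $\int\hat z_N^2-\int_{-M}^M(\hat z_N^2\wedge M)$ also converges, to a limit that vanishes as $M\to\infty$. Hence
$$(2\varepsilon)^{-1}\sum_xz_N(x)^2=\int\hat z_N^2\,dx\ \Longrightarrow\ \int Z(0,0;t,x)^2dx.$$
The factors $\omega_x^\circ$ do not affect the limit, since $\mathbb E|\omega^\circ-1|\to0$. ∎

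**Proposition 8.** *For $\mu\in\{\delta_0,\mathrm{Leb}\}$ and large $t$,*
$$\sup_s|\mathbb P(X(t)\le s)-F(s)|\le Ct^{-1/6}.$$

*Proof.* In the wedge case put $Y=X(t)$, $\tau=\sigma_t$ and $\gamma=1$. In the flat case put $\tau=t^{1/3}$, $\gamma=2$ and $Y=\tau^{-1}\log\int e^{2H(0,x;t,0)}dx$. By (I5) and Proposition 7,
$$\mathbb E\exp(-e^{\tau(Y-s)})=\mathbb E\prod_j(1+\gamma e^{\tau(\mathfrak a_j-s)})^{-1/\gamma},\tag{8}$$
with the GUE and GOE process respectively.

Let $\eta=\tau^{-1/2}$. Up to errors $O(e^{-\sqrt\tau})$, the left side of (8) lies between $\mathbb P(Y\le s-\eta)$ and $\mathbb P(Y\le s+\eta)$.

The right side is at most $\mathbb P(\mathfrak a_1\le s+\eta)+e^{-\sqrt\tau/2}$. Since $\prod_j(1+\gamma x_j)^{-1/\gamma}\ge1-\sum_jx_j$ for $x_j\ge0$, it is at least
$$\mathbb P(\mathfrak a_1\le s-\eta)-e^{-(\tau-1)\eta-s}\,\mathbb E\sum_je^{\mathfrak a_j}.$$
As $\mathfrak a_1$ has a bounded density, $|\mathbb P(Y\le s)-\mathbb P(\mathfrak a_1\le s)|\le C\eta$ for $s\ge-\tau^{1/4}$. By monotonicity and (I6), the same holds for all $s$. This settles the wedge case.

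In the flat case, the proof of Lemma 5(v) applies equally to $\frac12\log\int e^{2H}dx$. So w.o.p. this quantity is $h^{\rm Leb}(t)+O(\log t)$. That is, $X(t)=2^{-2/3}Y+O(t^{-1/3}\log t)$ w.o.p., and the claim follows. ∎

## 5. The duration of an excursion

In this section $\mu\in\{\delta_0,\mathrm{Leb}\}$, the sign is fixed, $T$ is large, and
$$\tfrac12(\log\log T)^{1/4}\le s\le2\log\log T.\tag{9}$$
Write $\lambda=\lambda(s)$ and $p=p(s)$. Define a height scale, a time scale and an event by
$$b=T^{1/3}/\lambda,\qquad\Delta=b^3=T/\lambda^3,\qquad E_t=\{\pm h(t)\ge s\sigma_t\}.$$
By (9), each of $\ell$, $1/p$ and $e^{Cs}$ is $T^{o(1)}$. We use this repeatedly to absorb errors that are negative powers of $T$.

By (2) and Proposition 8, for $t\in[T/2,4T]$ and $z\ge0$,
$$\mathbb P(\pm h(t)\ge s\sigma_t-zb)\le Ce^{Cz}p,\tag{10}$$
$$\mathbb P(\pm h(t)\ge s\sigma_t+zb)\le Ce^{-cz}p+CT^{-1/6}.\tag{11}$$
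For peaks we have $s=\lambda^2$. So, for times in $[T/2,4T]$,
$$s(\sigma_{t+v\Delta}-\sigma_t)\asymp vb\qquad\text{(peaks only)}.\tag{12}$$

**Lemma 9 (hitting).** *For $t\in[T,eT]$, we have $\mathbb P\big(\bigcup_{t'\in[t,t+\Delta]}E_{t'}\big)\le Cp$.*

*Proof.* By Lemma 5(iii), it suffices to bound the probability of the event $B$ that $\pm h(t+j)\ge s\sigma_t-b$ for some integer $j\in[0,\Delta]$.

*Peaks.* Decompose $B$ according to the first such $j$. By (I2), the event $\{H(t+j,0;t+2\Delta,0)\ge-Cb\}$ has probability at least $1/2$. It is independent of $\mathcal F_{0,t+j}$. Lemma 5(iv), (12) and (10) give
$$\tfrac12\mathbb P(B)\le\mathbb P\big(h(t+2\Delta)\ge s\sigma_t-Cb\big)+T^{-1}\le Cp.$$

*Valleys.* For $1\le2^i\le\Delta$, let $M_i$ be the maximum of $|H(t+j2^i,0;t+(j+1)2^i,0)|$ over integers $j\ge0$ with $(j+1)2^i\le\Delta$. Put $M=b^{-1}\sum_iM_i$. This variable is independent of $h(t)$.

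With $n_i=\Delta2^{-i}$ and $K\ge1$, (I2) gives
$$\mathbb P(M_i>Kb\,n_i^{-1/6})\le Cn_i\exp(-cK^{3/2}n_i^{1/4}).$$
Summing over $i$ gives $\mathbb P(M>CK)\le Ce^{-cK^{3/2}}$. So each exponential moment of $M$ is bounded uniformly in $T$, $t$ and $s$.

Every interval $[0,j]$ is a union of dyadic intervals of distinct lengths. Iterating Lemma 5(iv) therefore shows that w.o.p. $h(t+j)\ge h(t)-Mb-C\ell^2$ for all integers $j\in[0,\Delta]$. By (10),
$$\mathbb P(B)\le\mathbb P\big(-h(t)\ge s\sigma_t-(M+2)b\big)+T^{-1}\le Cp\,\mathbb Ee^{CM}\le Cp.\qquad∎$$

The next lemma bounds the cost of lowering an entire profile.

**Lemma 10.** *For large $u$ and $1\le K\le\log\log u$,*
$$\mathbb P\Big(H(0,x;u,0)\le-Ku^{1/3}-\frac{x^2}{4u}\ \text{ for all }x\Big)\ge e^{-CK^6}.$$

*Proof.* By monotonicity, we may assume that $K$ exceeds a large constant. Put $A(y)=u^{-1/3}\hat H_u(u^{2/3}y,0)$. The event in question says that $A(y)\le-K+y^2/4$ for all $y$.

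For $|y|\ge4\sqrt K$ we have $-K+y^2/4\ge K+\log(2+|y|)$. So, by (4), the required bound holds on this whole region with probability at least $1/2$.

Cover $[-4\sqrt K,4\sqrt K]$ by at most $9K^{5/2}$ intervals $I$ of length $K^{-2}$. By Proposition 8, (I6) and (3),
$$\mathbb P\big(\sup_IA\le-K\big)\ge F_2(-2^{4/3}K)-Cu^{-1/6}-Ce^{-cK^4}\ge e^{-2K^3}.$$
By (I4), all these events hold together with probability at least $\frac12\exp(-18K^{11/2})$. ∎

**Lemma 11 (decoupling).** *There is a function $g(v)=C\exp(-cv^{1/12})$ with the following property. For $t\in[T,eT]$ and $1\le v\le s$, there is an event $G\in\mathcal F_{t-v\Delta,t}$ such that*
$$\mathbb P(G^c)\le g(v),\qquad\mathbb P(E_t\cap G)\le g(v)\,p.$$

*Proof.* By enlarging $C$, we may assume that $v$ exceeds a large constant. Put $u=v\Delta\le T/2$, so that $u^{1/3}=v^{1/3}b$.

*Valleys.* Let $K=v^{1/18}$ and $t'=t-3u/4$. Define
$$G=\{H(t-u,x;t,0)\ge-Ku^{1/3}-x^2/u\ \text{ for all }x\},$$
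$$D=\{H(t-u,x;t',0)\le-2Ku^{1/3}-x^2/u\ \text{ for all }x\},$$
$$B=\Big\{\log\int e^{h(t-u,x)-x^2/u}\,dx\le-s\sigma_t+Ku^{1/3}\Big\}.$$
By (5), $\mathbb P(G^c)\le C\exp(-cv^{1/12})$. Lemma 10, applied with duration $u/4$, gives $\mathbb P(D)\ge\exp(-Cv^{1/3})$.

The composition law at time $t-u$ gives the two inclusions
$$E_t\cap G\subset B,\qquad B\cap D\subset\{h(t')\le-s\sigma_t-Ku^{1/3}\}.$$
Since $\sigma_{t'}\le\sigma_t$, the last event implies $-h(t')\ge s\sigma_{t'}+v^{7/18}b$. The events $B\in\mathcal F_{0,t-u}$ and $D\in\mathcal F_{t-u,t'}$ are independent. Hence, by (11),
$$\mathbb P(E_t\cap G)\le\frac{\mathbb P(B\cap D)}{\mathbb P(D)}\le Ce^{Cv^{1/3}}\big(e^{-cv^{7/18}}p+T^{-1/6}\big).$$
This is at most $g(v)p$, because $7/18>1/3$.

*Peaks.* Let
$$G=\{H(t-u,x;t,0)\le v^{2/3}b-x^2/(4u)\ \text{ for all }x\}.$$
By (5), $\mathbb P(G^c)\le Ce^{-c\sqrt v}$. Note that $\log\int e^{-x^2/8u}dx\le C\ell<b$. So on $E_t\cap G$ the composition law yields a point $x$ with
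$$h(t-u,x)\ge s\sigma_t-2v^{2/3}b+\frac{x^2}{8u}.\tag{13}$$
By Lemma 5(i), w.o.p. no such point has $|x|>T^{2/3}\ell$.

Let $I\subset[-T^{3/4},T^{3/4}]$ be an interval of length $b^2$ with midpoint $y$, and put $t''=t-u+\Delta$. By (5), the event $\{\inf_{x\in I}H(t-u,x;t'',y)\ge-Cb\}$ has probability at least $1/2$. It is independent of $\mathcal F_{0,t-u}$. Also, by (I1), $h(t'',y)$ is stochastically at most $h(t'',0)$ for both choices of $\mu$. Lemma 5(iv) therefore gives, for every $m$,
$$\mathbb P\big(\max_Ih(t-u,\cdot)\ge m\big)\le2\,\mathbb P\big(h(t'')\ge m-Cb\big)+T^{-1}.$$

Take $I=\pm[jb^2,(j+1)b^2]$ with integers $0\le j\le\lambda^2\ell$. On this interval $x^2/(8u)\ge j^2b/(8v)$. By (12), $s\sigma_t\ge s\sigma_{t''}+c(v-1)b$. Since $v$ is large, (11) bounds the probability that (13) holds somewhere in $I$ by
$$Ce^{-c(v+j^2/v)}p+CT^{-1/6}.$$
Summing over $j$ gives $\mathbb P(E_t\cap G)\le Ce^{-cv}p$. ∎

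Finally, we remove the dependence on the distant past. Let $r=T\ell^{-12}$ and
$$\tilde h(t)=\log\int e^{H(r,x;t,0)}\mu(dx).$$

**Lemma 12 (restarting).** *For $t\in[T,eT]$, w.o.p. $|h(t)-\tilde h(t)|\le Cr^{1/3}\ell^2\le b$.*

*Proof.* Use (6) on the time intervals $[0,r]$ and $[r,t]$. For $\mu=\delta_0$,
$$e^{h(t)-\tilde h(t)}=\int\exp\big(H(0,0;r,x)+H(r,x;t,0)-H(r,0;t,0)\big)\,dx.$$
The exponent is at least $-Cr^{1/3}\ell$ for $|x|\le1$. For every $x$, it is at most
$$-\frac{x^2}{2r}+C(r^{1/3}+|x|^{1/2})\log(T+|x|)\le-\frac{x^2}{4r}+Cr^{1/3}\ell^2.$$
These two bounds prove the claim.

For $\mu=\mathrm{Leb}$, (6) gives $|h(r,x)|\le Cr^{1/3}\log(T+|x|)$ for all $x$. Compare $\int e^{h(r,x)+H(r,x;t,0)}dx$ with $\int e^{H(r,x;t,0)}dx$. Both are at least $\exp(-CT^{1/3}\ell)$, and the region $|x|>T$ contributes at most $e^{-cT}$ to each. On $|x|\le T$, the exponents differ by at most $Cr^{1/3}\ell$. ∎

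For $t\in[T,eT]$, define $\tilde E_t=\{\pm\tilde h(t)\ge s\sigma_t+b\}\in\mathcal F_{r,t}$. The variable $\tilde h(t)$ has the law of $h(t-r)$, and $(s\sigma_t+b)/\sigma_{t-r}=s+O(1/\lambda)$. Proposition 8 and Lemma 12 therefore give
$$\mathbb P(\tilde E_t)\asymp p,\qquad\mathbb P(\tilde E_t\setminus E_t)\le T^{-1}.\tag{14}$$

Let $1\le v\le s$, and let $Y\in[0,1]$ be $\mathcal F_{0,t-v\Delta}$-measurable. Then $Y$ is independent of the event $G$ of Lemma 11. Consequently
$$\mathbb E[Y\mathbf 1_{\tilde E_t}]\le\mathbb EY\cdot\mathbb P(G^c)+\mathbb P(E_t\cap G)+T^{-1}\le Cg(v)\,(\mathbb EY+p).\tag{15}$$

## 6. Proof of Theorem 2

Fix the sign and $\rho\in[0,1]$, and write $\Lambda=\Lambda_\pm$. Let $\varphi_{\min}=L_2^{1/4}$, $\varphi_{\max}=L_2$ and $\kappa=\lambda^{-3\rho}k$. The function $\kappa$ is positive, continuous and eventually decreasing. Hence $\kappa(s')\le C\kappa(s)$ for $1\le s\le s'$.

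In Steps 1 and 2, assume that $\mu\in\{\delta_0,\mathrm{Leb}\}$ and that $\varphi_{\min}-1\le\varphi\le\varphi_{\max}+1$ for large $t$. We apply Section 5 with $T=e^n$ and $s=s_n$, where $s_n=\varphi(e^n)$ in Step 1 and $s_n=\varphi(e^{n+1})$ in Step 2. Condition (9) holds for large $n$, and all sums below start at a large index. Put
$$\lambda_n=\lambda(s_n),\qquad q_n=\lambda_n^3\,p(s_n),\qquad w_n=\lambda_n^{-3\rho}\le1.$$
Since $w_nq_n\asymp\kappa(s_n)$, the series $\sum w_nq_n$ converges if and only if $J_\rho(\varphi)<\infty$.

**Step 1: the convergent case.** Cover $[T,eT)$ by at most $C\lambda_n^3$ intervals of length $\Delta$, and keep those that meet $\Lambda(\varphi)$. Each kept interval contributes $(\Delta/T)^\rho=w_n$. By Lemma 9,
$$\mathbb E\,\nu_{n,\rho}(\Lambda(\varphi))\le Cw_nq_n.$$
This is summable if $J_\rho(\varphi)<\infty$.

**Step 2: the divergent case.** Suppose that $\sum w_nq_n=\infty$. Define
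$$U_n=\frac1\Delta\int_T^{eT}\mathbf 1_{\tilde E_t}\,dt,\qquad Y_n=U_n\wedge1.$$
By (14), $\mathbb EU_n\asymp q_n$. For $t'<t$ in $[T,eT]$, (15) gives
$$\mathbb P(\tilde E_{t'}\cap\tilde E_t)\le Cp\;g\big(\min\{(t-t')/\Delta,\ s_n\}\big).$$
(For $t-t'<\Delta$ this follows directly from (14).) The function $g$ is integrable, and (9) implies
$$\lambda_n^3\,g(s_n)\le C(\log n)^{-2}.\tag{16}$$
Therefore
$$\mathbb EU_n^2\le C\Delta^{-2}\,Tp\,\big(\Delta+Tg(s_n)\big)\le Cq_n.$$
Since $U^2\le(U\wedge1)(U+U^2)$ for $U\ge0$, the Cauchy–Schwarz inequality gives
$$\mathbb EY_n\ge\frac{(\mathbb EU_n)^2}{\mathbb EU_n+\mathbb EU_n^2}\ge cq_n.$$
Thus $S_m=\sum_{n\le m}w_nY_n$ satisfies $\mathbb ES_m\to\infty$.

To bound $\operatorname{Var}S_m$, note that $Y_n$ depends only on the noise during $[e^nn^{-12},e^{n+1}]$. For $n'\le n$ there are three cases.

- If $n'<n-13\log n$, then $Y_n$ and $Y_{n'}$ are independent.
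- If $n'\in\{n-1,n\}$, then $w_nw_{n'}\mathbb E[Y_nY_{n'}]\le w_n\mathbb EY_n$.
- Otherwise $Y_{n'}$ is $\mathcal F_{0,T/e}$-measurable. Use $Y_n\le U_n$, then (15) with $v=s_n$, then (16). Since $p(s_n)\le q_n\le C\,\mathbb EY_n$, this gives
$$w_nw_{n'}\mathbb E[Y_nY_{n'}]\le C(\log n)^{-2}\big(w_{n'}\mathbb EY_{n'}+w_n\mathbb EY_n\big).$$

Each index $j$ occurs in $O(\log j)$ pairs of the last kind. Hence $\operatorname{Var}S_m\le C\,\mathbb ES_m$. By Chebyshev's inequality and the monotonicity of $S_m$, we get $\sum w_nY_n=\infty$ almost surely.

Now put $U_n^*=\Delta^{-1}\operatorname{Leb}(\Lambda(\varphi)\cap[T,eT))$. The event $E_t$ implies $t\in\Lambda(\varphi)$. So (14) gives $\mathbb E(U_n-U_n^*)^+\le C\lambda_n^3e^{-n}$, which is summable. It follows that $\sum w_n(U_n^*\wedge1)=\infty$ almost surely.

For $0<\rho\le1$, subadditivity of $x\mapsto x^\rho$ gives
$$\nu_{n,\rho}(\Lambda(\varphi))\ge(\Delta U_n^*/T)^\rho\ge w_n(U_n^*\wedge1).$$
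For $\rho=0$, the inequality between the outer terms is immediate. This proves the divergent case.

**Step 3: general initial data.** Let $\mu$ be wedge-like or flat-like, and let $\varphi_{\min}\le\varphi\le\varphi_{\max}$. For large $t$, the functions $\varphi\pm\varphi^{-2}$ are nondecreasing and $\varphi^{-2}\ge t^{-c}$.

By Lemma 6, outside a bounded set, $\Lambda(\varphi)$ lies between the sets $\Lambda(\varphi+\varphi^{-2})$ and $\Lambda(\varphi-\varphi^{-2})$ of the corresponding data $\delta_0$ or $\mathrm{Leb}$. Since $\kappa(s\pm s^{-2})\asymp\kappa(s)$, Steps 1 and 2 give the theorem for $\mu$ and $\varphi$.

**Step 4: general barriers.** We have $J_\rho(\varphi_{\max})\le J_0(\varphi_{\max})<\infty$. So Step 3, with $\rho=0$, shows that $\Lambda(\varphi_{\max})$ is almost surely bounded.

Given $\varphi$, let $\varphi^*=(\varphi\vee\varphi_{\min})\wedge\varphi_{\max}$. Outside a bounded set,
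$$\Lambda(\varphi^*)=\Lambda(\varphi\vee\varphi_{\min})\subset\Lambda(\varphi).$$

Suppose first that $\varphi\ge\varphi_{\min}$ eventually. Then $\Lambda(\varphi)$ and $\Lambda(\varphi^*)$ agree outside a bounded set. The integrals $J_\rho(\varphi)$ and $J_\rho(\varphi^*)$ converge or diverge together, because $J_\rho(\varphi_{\max})<\infty$. Step 3, applied to $\varphi^*$, finishes this case.

Otherwise $\varphi(t_j)<\varphi_{\min}(t_j)$ along a sequence $t_j\to\infty$. Both $\varphi$ and $\varphi^*$ are then at most $\varphi_{\min}(t_j)$ on $[e^e,t_j]$. So both integrals are at least
$$c\,\kappa(\varphi_{\min}(t_j))\log t_j\ge c\,e^{-C(\log\log t_j)^{3/4}}\log t_j\longrightarrow\infty.$$
By Step 3, $\sum\nu_{n,\rho}(\Lambda(\varphi^*))=\infty$ almost surely. The inclusion above gives the same for $\varphi$. This proves Theorem 2, and with it Theorem 1. ∎

**Proof of Corollary 3.** The function $\varphi_a$ is eventually increasing. From the table,
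$$k(\varphi_a)\asymp \frac{L_2^{\,a_*-1-a}}{\log t},\qquad\lambda(\varphi_a)^3\asymp L_2^{\,d}.$$
Substituting $x=L_2$ shows that $J_\rho(\varphi_a)<\infty$ exactly when $a+d\rho>a_*$. Taking $\rho=0$ gives the limsup. Taking $\rho\in(0,1]$ gives the dimension. ∎

**Proof of Corollary 4.** For wedge-like and flat-like data, the constants follow from Corollary 3. For a general admissible $\mu$, use the first display of Lemma 6. ∎
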